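# A short proof that flip distance in polygons is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aichholzer, Mulzer and Pilz proved that deciding the flip distance between two triangulations of a simple polygon is NP-complete. Dorfer recently extended this to convex polygons. We give a short proof of both theorems. It keeps Dorfer's strategy of blow-ups and conflict graphs. The flip distance is estimated by two elementary counts, and the gadgets form a five-row table that encodes Vertex Cover.

## 1. Introduction

A *flip* in a triangulation of a simple polygon takes two adjacent triangles that form a convex quadrilateral and replaces their common diagonal by the other diagonal. The *flip distance* $d(T,T')$ is the least number of flips that turn $T$ into $T'$. The problem PolyFlip asks, given a simple polygon, two triangulations $T,T'$ of it and an integer $l$, whether $d(T,T')\le l$.

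**Theorem 1.** *PolyFlip is NP-complete. It is NP-hard even for the convex polygons with vertices $(j,j^2)$, $j=1,\dots,N$.*

### Previous results

Lubiw and Pathak [8] and Pilz [9] proved NP-hardness for triangulations of point sets.

Aichholzer, Mulzer and Pilz [1] proved that PolyFlip is NP-complete by a reduction from Rectilinear Steiner Arborescence. Their proof needs lower bounds for double chains, a projection of flip sequences onto subpolygons, a structural analysis of "traces" in a grid, and a separate construction of coordinates.

Dorfer [4] proved NP-completeness for convex polygons, or equivalently for the rotation distance of binary trees. This implies the theorem of [1]. He blows up triangles into large fans and relates the flip distance to the largest acyclic set in a conflict graph. He then shows that this quantity is hard to compute, by a reduction from a planar variant of Max-2SAT. Blow-ups and conflict graphs were introduced for non-crossing spanning trees by Bjerkevik, Kleist, Ueckerdt and Vogtenhuber [3], and were first used for NP-hardness in [2].

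### What is new

The statement of Theorem 1 is known, and the strategy comes from [2, 3, 4]. In particular, we borrow the ideas that fans exchanged by direct flips form an acyclic set and that 2-cycles can encode constraints. Lemma 2 below is a version of Dorfer's correspondence. Our contribution is a simpler way to carry out this strategy.

1. **No triangulations have to be designed.** In [4] the conflict graph is defined from two complete triangulations. We specify only two non-crossing families of chords and complete them arbitrarily.
2. **Both distance bounds are counts.** The lower bound is one application of inclusion–exclusion. The upper bound counts the diagonals outside the fans. Neither needs a normal form for flip sequences or a case analysis of triangles.
3. **The reduction is an exact encoding of Vertex Cover.** A single potential, $1/(w-v)$, excludes the unwanted cycles. We need neither a special variant of Max-2SAT nor the classification into "above", "below" and "crossing" pairs used in [4].

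We use no result from [1]–[4]. We rely only on two classical facts.

- Vertex Cover is NP-hard on planar graphs [5], and a plane embedding can be found in polynomial time [6].
- Any two triangulations of a simple $N$-gon are joined by $O(N^2)$ flips [7]. This is used only for membership in NP.

## 2. Flip distance measures a feedback vertex set

Two chords of a circle *cross* if their four ends are distinct and alternate around the circle.

A *hinge* $i$ consists of three distinct points on a circle: a *centre* $c_i$, a *red tip* $a_i$ and a *blue tip* $b_i$. Its *red chord* is $c_ia_i$ and its *blue chord* is $c_ib_i$. A *hinge system* is a set of $m\ge1$ hinges such that

- the centres are distinct and no centre is a tip (tips may be shared), and
- no two chords of the same colour cross.

The *conflict digraph* has the hinges as its vertices. It has an arc $i\to j$ whenever the red chord of $i$ crosses the blue chord of $j$, so it has no loops. Let $\varphi$ be the minimum size of a *feedback set*, that is, a set of hinges meeting every directed cycle.

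**Lemma 2.** *Given a hinge system and an integer $\beta\ge1$, one can construct, in time polynomial in $m$ and $\beta$, two triangulations $T,T'$ of a convex polygon with*
$$\beta(m+\varphi)-m\;\le\; d(T,T')\;\le\;\beta(m+\varphi)+24m^2 .$$

*Proof.* Replace each centre $c_i$ by a *block* of consecutive points $x_{i,0},\dots,x_{i,\beta+1}$. The vertices of the polygon are the block points and the tips. There are at most $\beta m+4m$ of them, so a triangulation has fewer than $\beta m+4m$ diagonals.

Let $T$ be any triangulation in which each $a_i$ is joined to all points of block $i$. One exists because the red chords do not cross. Define $T'$ in the same way using the $b_i$. Each hinge has a *red*, a *blue* and a *parked fan*, each consisting of $\beta$ diagonals:
$$R_i=\{a_ix_{i,r}\},\qquad B_i=\{b_ix_{i,r}\},\qquad Z_i=\{x_{i,0}\,x_{i,r+1}\}\qquad(1\le r\le\beta).$$
Fans of different hinges share no diagonal. We record two further properties.

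**(a)** Let $i\ne j$. If $i\to j$, then every member of $R_i$ crosses every member of $B_j$. There are no other crossings between fans of different hinges. Indeed, red and blue fans cross exactly as the original chords do, and a parked fan has all its ends in its own block.

**(b)** $T$ contains all red fans and no member of a blue fan, because $b_ix_{i,r}$ crosses $a_ix_{i,0}$ or $a_ix_{i,\beta+1}$. Likewise, $T'$ contains all blue fans and no member of a red fan.

**Lower bound.** Take a flip sequence from $T$ to $T'$, with flips at times $1,\dots,\ell$. Let $X_i$ be the set of times at which some member of $R_i$ is removed for the first time. Let $Y_i$ be the set of times at which some member of $B_i$ is inserted for the first time. By (b), $|X_i|=|Y_i|=\beta$. The $X_i$ are pairwise disjoint, and so are the $Y_i$. With $X=\bigcup X_i$ and $Y=\bigcup Y_i$, we get
$$\ell\ \ge\ |X\cup Y|\ =\ 2\beta m-|X\cap Y| .$$

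If $i\to j$, then by (a) all of $R_i$ is absent whenever a member of $B_j$ is present. Hence
$$i\to j\quad\Longrightarrow\quad \max X_i\le\min Y_j. \tag{1}$$

Suppose $t\in X_i\cap Y_j$ with $i\neq j$. The two diagonals exchanged by a flip cross, so $i\to j$ by (a). Then (1) forces $t=\max X_i$. So there are at most $m$ such times in total.

Every other time in $X\cap Y$ lies in some $X_i\cap Y_i$. Let $A$ be the set of hinges $i$ with $X_i\cap Y_i\ne\emptyset$, and choose $t_i\in X_i\cap Y_i$ for each $i\in A$. The $t_i$ are distinct, so by (1) they strictly increase along every arc inside $A$. Thus $A$ contains no directed cycle, and $|A|\le m-\varphi$.

Altogether $|X\cap Y|\le m+\beta(m-\varphi)$, which gives $\ell\ge\beta(m+\varphi)-m$.

**Upper bound.** We use a standard observation (compare [11]).

> If $F$ is a set of diagonals with a common end $z$, then $F$ can be inserted into any triangulation by flipping only diagonals of that triangulation that cross a member of $F$, each at most once.

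Indeed, if $zx\in F$ is missing, then it leaves $z$ through a triangle $zuv$ and crosses $uv$. Flip $uv$, which is possible by convexity. The new diagonal ends at $z$, so it crosses no member of $F$. Repeat until $F$ is present.

We maintain one *current* fan for each hinge, contained in the current triangulation. Initially it is the red fan. To *switch* a hinge, we insert another of its fans, which then becomes current. We do this only when the new fan crosses no current fan of another hinge. Those $\beta(m-1)$ diagonals are then untouched, so a switch costs at most
$$(\beta m+4m)-\beta(m-1)=\beta+4m$$
flips.

Let $W$ be a feedback set of size $\varphi$. Proceed as follows.

1. Switch the hinges of $W$ to their parked fans.
2. Switch the other hinges to their blue fans, in a topological order of the conflict digraph minus $W$.
3. Switch the hinges of $W$ to their blue fans.

When a hinge $j$ becomes blue, no hinge $i$ with $i\to j$ is still red. By (a), all $m+\varphi$ switches are therefore allowed.

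The triangulation now shares at least $\beta m$ diagonals with $T'$. Insert the fewer than $4m$ missing diagonals of $T'$ one at a time. No diagonal of $T'$ is flipped in doing so, and so each insertion costs fewer than $4m$ flips. Since $\varphi\le m$, the total is at most
$$(m+\varphi)(\beta+4m)+16m^2\le\beta(m+\varphi)+24m^2. \qquad\square$$

## 3. Hinges encode Vertex Cover

Write $\tau(G)$ for the minimum size of a vertex cover of $G$. A *two-page graph* is a simple graph on the points $1,\dots,n$ of a line, with each edge labelled *upper* or *lower*, such that no two edges with the same label cross when drawn as semicircles on one side of the line. The next lemma is well known. The subdivision trick in its proof is due to Poljak [10].

**Lemma 3.** *Vertex Cover is NP-hard on two-page graphs, with the order and the labels given.*

*Proof.* Replacing an edge $uv$ by a path $uxyv$ raises $\tau$ by exactly one. Indeed, an old cover extends by one of $x,y$. Conversely, we may assume that a new cover contains exactly one of $x,y$ (if it has both, exchange $x$ for $u$). Deleting that vertex leaves an old cover.

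Take a plane graph. We treat its components separately and place them side by side, so assume it is connected. Choose a spanning tree and subdivide every non-tree edge twice. The result consists of a spanning tree $D$ and a matching $M$ between leaves of $D$. Root $D$ anywhere, walk once around it, and number the vertices as they are first met. Label the edges of $D$ upper and those of $M$ lower.

If $v$ is a child of $u$, the vertices strictly between them form the subtrees of the earlier children of $u$. Hence no edge of $D$ crosses $uv$. The complement of $D$ in the sphere is a disc whose boundary walk meets the leaves in numerical order. The edges of $M$ are disjoint curves through this disc, so their ends do not alternate. $\square$

**Lemma 4.** *From a two-page graph $G$ with $n\ge1$ vertices and $e$ edges, one can construct in polynomial time a system of $3n+2e$ hinges with $\varphi=n+e+\tau(G)$.*

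*Proof.* **Construction.** Cut the circle open into a line and choose disjoint intervals $I_1,\dots,I_n$ from left to right. The interval $I_v$ contains nine points and two subintervals $L_v,U_v$, in this order:
$$1_v\quad 2_v\quad 3_v\quad [\,L_v\,]\quad 4_v\quad 5_v\quad 6_v\quad [\,U_v\,]\quad 7_v\quad 8_v\quad 9_v .$$

For each ordered pair $vw$ of adjacent vertices, put
$$\kappa(vw)=\frac1{w-v}.$$
If the edge is upper, place two consecutive points $p_{vw}<q_{vw}$ in $U_v$. If it is lower, place two consecutive points $q_{vw}<p_{vw}$ in $L_v$. Within each of $U_v$ and $L_v$, arrange these pairs from left to right by increasing $\kappa(vw)$.

Each vertex $v$ gets three hinges, and each edge $\{v,w\}$ gets two hinges, $vw$ and $wv$:

| hinge | centre | red tip | blue tip |
|---|---|---|---|
| $v^-$ | $1_v$ | $6_v$ | $3_v$ |
| $v^0$ | $5_v$ | $2_v$ | $8_v$ |
| $v^+$ | $9_v$ | $7_v$ | $4_v$ |
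| $vw$, upper | $p_{vw}$ | $q_{wv}$ | $8_v$ |
| $vw$, lower | $p_{vw}$ | $2_v$ | $q_{wv}$ |

The construction has a *symmetry*. Reflect the line, and exchange red with blue, upper with lower, and $+$ with $-$. This gives the system of the mirrored graph and reverses every arc of the conflict digraph.

**Chords of the same colour do not cross.** By symmetry it suffices to consider red chords. Increasing $\kappa(vw)$ lists the left neighbours of $v$ from nearest to farthest, and then the right neighbours from farthest to nearest. This is the left-to-right order in which the upper semicircles leave $v$. So the red chords of the upper hinges arise from these non-crossing semicircles by pulling their ends apart and doubling each semicircle into two nested ones. Hence they do not cross.

The other red chords are $1_v6_v$, $7_v9_v$, $2_v5_v$ and the chords from $2_v$ into $L_v$. They do not cross each other. They enclose no point of any $U_w$, so they cross no red chord of an upper hinge either.

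**Some 2-cycles.** Two hinges $i,j$ form a 2-cycle, written $i\leftrightarrow j$, if their points occur in the cyclic order $c_i,a_j,b_i,c_j,a_i,b_j$. For every vertex $v$ and every upper hinge $vw$, this gives:

| 2-cycle | cyclic order |
|---|---|
| $v^0\leftrightarrow v^+$ | $5_v,\ 7_v,\ 8_v,\ 9_v,\ 2_v,\ 4_v$ |
| $vw\leftrightarrow v^+$ | $p_{vw},\ 7_v,\ 8_v,\ 9_v,\ q_{wv},\ 4_v$ |
| $vw\leftrightarrow wv$ | $p_{vw},\ q_{vw},\ 8_v,\ p_{wv},\ q_{wv},\ 8_w$ |

By symmetry we also have $v^0\leftrightarrow v^-$, and every lower hinge $vw$ satisfies $vw\leftrightarrow v^-$ and $vw\leftrightarrow wv$.

**Proof that $\varphi\ge n+e+\tau(G)$.** Let $W$ be a feedback set, and let $S$ be the set of vertices $v$ for which $W$ contains $v^+$ or $v^-$. Since $W$ meets all the 2-cycles above:

- it contains at least one hinge of each vertex, and at least two if the vertex is in $S$;
- it contains at least one hinge of each edge, and both if the edge has no end in $S$.

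If $f$ edges have no end in $S$, then $|W|\ge n+e+|S|+f$. Adding one end of each of these edges to $S$ gives a vertex cover, so $|S|+f\ge\tau(G)$.

**Proof that $\varphi\le n+e+\tau(G)$.** Let $S$ be a minimum vertex cover. *Keep* the following hinges.

- For $v\in S$ keep $v^0$. For $v\notin S$ keep $v^-$ and $v^+$.
- For each edge keep one hinge $vw$ with $v\in S$. If both ends are in $S$, take $v<w$ for an upper edge and $v>w$ for a lower edge.

This rule respects the symmetry and discards exactly $n+e+\tau(G)$ hinges. We show that the kept hinges span no directed cycle.

Let $vw$ be a kept upper hinge, and let $h\to vw$ with $h$ kept. The red chord of $h$ has an end strictly between $p_{vw}$ and $8_v$. The points there are $7_v$, $q_{vw}$, and the points $p_{vx},q_{vx}$ of the upper edges $\{v,x\}$ with $\kappa(vx)>\kappa(vw)$. Accordingly, $h$ is $v^+$, $wv$, $vx$ or $xv$.

The first two of these were discarded. If $h=xv$, then both $x$ and $v$ lie in $S$, so $x<v$ by our rule, and $\kappa(xv)>0>\kappa(vx)$. Thus, whether $h=vx$ or $h=xv$, the hinge $h$ is upper and
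$$\kappa(h)>\kappa(vw).$$

Walking backwards along a cycle from an upper hinge would therefore increase $\kappa$ forever. So no cycle of kept hinges contains an upper hinge. By symmetry, none contains a lower hinge.

The chords of $v^-,v^0,v^+$ have all their ends in $I_v$, so a remaining cycle would use the kept hinges of a single vertex. It would have to be $v^-\leftrightarrow v^+$. But the red chord $7_v9_v$ of $v^+$ does not cross the blue chord $1_v3_v$ of $v^-$. $\square$

## 4. Proof of Theorem 1

A shortest flip sequence has length $O(N^2)$ by [7] and can be checked in polynomial time. So PolyFlip is in NP.

For hardness, let $(G,k)$ be an instance of Vertex Cover on a two-page graph with $n$ vertices and $e$ edges. Apply Lemma 4 to obtain $m=3n+2e$ hinges, and then apply Lemma 2 with $\beta=26m^2$. Put
$$l=\beta(m+n+e+k)+24m^2 .$$

- If $\tau(G)\le k$, then $d(T,T')\le l$.
- If $\tau(G)\ge k+1$, then $d(T,T')\ge\beta(m+n+e+k)+26m^2-m>l$.

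The polygon has $N=O(m^3)$ vertices. Triangulations and flips of a convex polygon depend only on the cyclic order of its vertices, so we may place them at $(j,j^2)$, $j=1,\dots,N$. These points are in general position and have polynomially bounded integer coordinates. The reduction takes polynomial time, and Lemma 3 completes the proof. $\square$
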